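# Sharp boundary inequalities for the simplicial volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucher, Frigerio and Pagliantini proved that $\|M,\partial M\|\ge\frac34\|\partial M\|$ for compact 3-manifolds. We extend this inequality to every dimension $n\ge3$, with larger constants for $n\ge4$, and we show that the optimal constant is $1$ for all $n\ge8$. We also strengthen it, already in dimension three, by a term that measures the incompressible part of the boundary. As applications we compute the simplicial volume of compression bodies, of products of closed hyperbolic 3-manifolds with an interval, and of all manifolds of dimension at least eight with amenable fundamental group.

## 1. Introduction

Manifolds are smooth, compact and oriented, and coefficients are real. Throughout, $M$ is a connected $n$-manifold with nonempty boundary, and $n\ge3$. Its simplicial volume $\|M,\partial M\|$ is the infimum of the $\ell^1$-norms of its relative fundamental cycles.

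### Previous results

Bucher, Frigerio and Pagliantini [BFP1] proved that
$$\|M,\partial M\|\ge\tfrac34\|\partial M\|\qquad(n=3).$$
They improved the constant to $5/4$ when $M$ is aspherical with $\pi_1$-injective boundary. The first constant is attained by Seifert manifolds with 1-handles attached, and the second by products of surfaces with an interval.

For hyperbolic 3-manifolds with geodesic boundary, the same authors [BFP2] later proved
$$\|M,\partial M\|\ge(1-\theta)\frac{\operatorname{vol}M}{v_3}+\theta\cdot\tfrac74\|\partial M\|,\qquad\theta\approx0.163.\tag{1}$$
Here $v_3$ is the volume of the regular ideal tetrahedron.

In dimension $n$, the standard constant is $1/(n+1)$; see for instance [LMR]. Proposition 2.1 of [BFP1] improves it to $1/(n-1)$. Proposition 3.3 of [BFP1] gives the constant $1$ when $M$ and $\partial M$ are aspherical and $\partial M$ is $\pi_1$-injective. I know of no better general bounds. The exact values from [BFP1] are the only ones with $\|\partial M\|>0$ recorded in [BFP2] and [FM]. In particular, [BFP2] notes that no such value is known in any dimension $n\ge4$.

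### New results

Define $\kappa_n$ by the following table.

| $n$ | 3 | 4 | 5 | 6 | 7 | $\ge8$ |
|---|---|---|---|---|---|---|
| $\kappa_n$ | $3/4$ | $5/6$ | $7/8$ | $17/18$ | $31/32$ | $1$ |

**Theorem A.** *Every $n$-manifold $M$ satisfies $\|M,\partial M\|\ge\kappa_n\|\partial M\|$. In particular,*
$$\|M,\partial M\|\ge\|\partial M\|\qquad\text{for all }n\ge8,$$
*and this constant is optimal.*

For a component $S$ of $\partial M$, let $\Gamma_S$ be the image of $\pi_1S$ in $\pi_1M$. Let $\|S\|_{\Gamma_S}$ be the $\ell^1$-seminorm of the image of $[S]$ in $H_{n-1}(\Gamma_S)$. Put
$$\rho(M)=\sum_S\|S\|_{\Gamma_S},\qquad h_n=\frac12\sum_{s=1}^n\frac1{\min(s,\,n+1-s)}.$$
Then $0\le\rho(M)\le\|\partial M\|$, with equality on the right if $\partial M$ is $\pi_1$-injective. Also $h_3=5/4$, $h_4=3/2$ and $h_n=\log n+O(1)$.

Call $M$ *acylindrical* if the stabilizers in $\pi_1M$ of any two distinct boundary components of the universal cover intersect trivially.

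**Theorem B.** *Every $n$-manifold $M$ satisfies*
$$\|M,\partial M\|\ \ge\ \kappa_n\bigl(\|\partial M\|-\rho(M)\bigr)+h_n\,\rho(M).$$
*If $M$ is acylindrical, then $h_n$ can be replaced by $2h_n-\frac n{n+1}$. In particular, every 3-manifold satisfies*
$$\|M,\partial M\|\ge\tfrac34\|\partial M\|+\tfrac12\rho(M),\tag{2}$$
*and every hyperbolic 3-manifold with geodesic boundary satisfies*
$$\|M,\partial M\|\ge\tfrac74\|\partial M\|.\tag{3}$$

In dimension three, $\rho(M)=\|\partial M_0\|$, where $M_0$ is obtained by cutting $M$ along discs until the boundary is incompressible (Lemma 5.1). So (2) contains both inequalities of [BFP1], without any asphericity assumption. It is strictly stronger than the $3/4$ bound unless $\partial M$ compresses to spheres and tori.

Inequality (3), together with the known bound $\|M,\partial M\|\ge\operatorname{vol}M/v_3$, implies (1). For connected geodesic boundary of genus $2,3,4$, it raises the lower bounds $6.461,\ 10.882,\ 15.165$ of [BFP2] to $7,\ 14,\ 21$.

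**Theorem C.**

1. *If $n\ge8$ and $\pi_1M$ is amenable, then $\|M,\partial M\|=\|\partial M\|$.*
2. *Let $M_0$ be a disjoint union of Seifert manifolds with nonempty boundary and of interval bundles over closed surfaces of negative Euler characteristic. If $M$ is obtained from $M_0$ by attaching $k$ one-handles, then*
$$\|M,\partial M\|=\tfrac54\|\partial M_0\|+3k.$$
3. *If $N$ is a closed hyperbolic 3-manifold and $M=N\times[0,1]$, then*
$$\|M,\partial M\|=3\|N\|=3\operatorname{vol}(N)/v_3.$$

Part 2 includes compression bodies. It shows that equality occurs in (2) for every possible value of the pair $(\|\partial M\|,\rho(M))$. Part 3 shows that $h_4=3/2$ is optimal.

Some questions remain open. For $4\le n\le7$, I only show that the optimal constant in Theorem A lies in $[\kappa_n,1]$. I do not claim that $h_n$ is optimal for $n\ge5$, or that the acylindrical constants are optimal.

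### Method

We extend a bounded cocycle on $\partial M$ to a cochain on $M$ whose coboundary is small. Duality with bounded cochains is due to Gromov [G]. Sorting simplices by how they meet the boundary is an idea of [BFP1]. The new ingredient is to develop each simplex into the universal cover of the boundary separately from each of its vertices. This replaces the Euler characteristic counts of [BFP1], which are specific to surfaces.

## 2. Preliminaries

We use the following published results.

**(F1)** The classifying map of a closed connected manifold $S$ preserves the $\ell^1$-seminorm. Thus $\|S\|$ is the seminorm of the image of $[S]$ in $H_*(\pi_1S)$ [G, I].

**(F2)** On a simply connected countable CW complex, every bounded singular cocycle $\varphi$ of positive degree equals $\delta b$ for some $b$ with $\|b\|_\infty\le\|\varphi\|_\infty$. This is Ivanov's contracting homotopy [I]; see also [F, Chapter 5].

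**(F3)** If $m\ge2$ and $\xi_i\in H_m(G_i)$, then $\sum_i\xi_i\in H_m(G_1*\dots*G_l)$ has seminorm $\sum_i\|\xi_i\|$. This is dual to the isometric embedding theorem of [B+], applied to a free product.

**(F4)** A closed hyperbolic 3-manifold $N$ has $\|N\|=\operatorname{vol}(N)/v_3$ [G, T].

Let $S$ be a closed connected $(n-1)$-manifold, and let $\widehat S\to S$ be a connected regular covering with deck group $\Lambda$. Write $\|S\|_\Lambda$ for the seminorm of the image of $[S]$ in $H_{n-1}(\Lambda)$.

**Lemma 2.1.** *There is an alternating $\Lambda$-invariant function $c:\widehat S^{\,n}\to[-1,1]$ such that*
$$\sum_{i=0}^n(-1)^i\,c(x_0,\dots,\widehat{x_i},\dots,x_n)=0,$$
*and such that the singular cocycle $\bar c$ on $S$, given by evaluating $c$ on the vertices of a lift, satisfies $\langle\bar c,[S]\rangle=\|S\|_\Lambda$.*

*Proof.* By Hahn–Banach, there is an invariant homogeneous cocycle $\Lambda^n\to[-1,1]$ that takes the value $\|S\|_\Lambda$ on the image of $[S]$. Alternation preserves its cohomology class and does not increase its norm. Pull the result back by any equivariant map of sets $\widehat S\to\Lambda$. ∎

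If $z=\sum z_\sigma\sigma$ is a relative fundamental cycle of $M$, then $\partial z$ represents $[\partial M]$. Hence every $(n-1)$-cochain $\beta$ on $M$ that restricts to a cocycle on $\partial M$ satisfies
$$\langle\beta|_{\partial M},[\partial M]\rangle=\delta\beta(z)\le\sum_\sigma|z_\sigma|\,|\delta\beta(\sigma)|.\tag{4}$$

## 3. The inequality in Theorem A

### Views and flat sets

Let $X$ be the disjoint union of the universal covers of the components of $\partial M$. Apply Lemma 2.1 to each of them, and denote all the resulting functions by $c$. By (F1),
$$\langle\bar c,[\partial M]\rangle=\|\partial M\|.$$

For each $x\in M$ choose a point $\tilde x\in X$. We require $\tilde x$ to be a lift of $x$ if $x\in\partial M$; otherwise it is arbitrary. For a path $\gamma$ in $M$ starting at $x$, define $e(\gamma)\in X$ as follows:

- If $\gamma$ lies in $\partial M$, then $e(\gamma)$ is the endpoint of its lift starting at $\tilde x$.
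- Otherwise $e(\gamma)=\tilde x$.

Let $\sigma$ be a singular simplex in $M$ with vertices indexed by a set $V$. Let $\sigma_{jk}$ be its edge from vertex $j$ to vertex $k$, which is constant if $j=k$. The *view from $j$* is the map
$$D_j:V\to X,\qquad D_j(k)=e(\sigma_{jk}).$$
Its image lies in one component of $X$. If $j\in F\subseteq V$, then the view from $j$ of the face spanned by $F$ is $D_j|_F$.

Two views *agree on $F$* if their restrictions to $F$ lie in the same component of $X$ and differ by a deck transformation. Call $F$ *flat* if the views from all vertices of $F$ agree on $F$. Subsets of flat sets are flat. If $\sigma$ lies in $\partial M$, then each view lists the vertices of a lift of $\sigma$, so $V$ is flat.

**Lemma 3.1.**

(a) *If $F$ and $F'$ are flat, then the views from the vertices of $F\cap F'$ agree on $F\cup F'$.*

(b) *Let $E_1,E_2,E_3\subset F$ be pairwise disjoint, with $E_1\cup E_2\cup E_3\ne F$. If all three sets $F\setminus E_i$ are flat, then $F$ is flat.*

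*Proof.* (a) Let $j,k\in F\cap F'$. Then $D_k=gD_j$ on $F$ and $D_k=g'D_j$ on $F'$, for deck transformations $g$ and $g'$. Evaluating at $j$ gives $g=g'$, since the action is free.

(b) Pick $r\in F$ outside all the $E_i$. Any $j\in F$ lies, together with $r$, in at least two of the three flat sets. The union of those two is $F$. By (a), $D_j$ agrees with $D_r$ on $F$. ∎

### Three cochains

For an $(n-1)$-simplex $\tau$ with vertex set $F$ and views $D_j$, define:

- $u(\tau)=\sum_{j\in F}c(D_j)$.
- $f(\tau)$ is the common value of the $c(D_j)$ if $F$ is flat, and is $0$ otherwise.
- $p(\tau)=c(D_j)$ if there is exactly one vertex $j$ for which $F\setminus\{j\}$ is flat, and $p(\tau)=0$ otherwise.

On $\partial M$ we have $u=n\bar c$, $f=\bar c$ and $p=0$. For $\alpha\ge0$ and $0\le\nu\le1$, put
$$\beta=\alpha f+u-\nu p.$$
Then
$$\langle\beta|_{\partial M},[\partial M]\rangle=(\alpha+n)\|\partial M\|,\qquad\|\beta\|_\infty\le\alpha+n.\tag{5}$$

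**Proposition 3.2.** *If $n\ge3$ and $\nu=0$, then*
$$\|\delta\beta\|_\infty\le\max\{2\alpha+4,\ \alpha+n+1\}.$$
*If $n\ge6$ and $0\le\nu\le1$, then*
$$\|\delta\beta\|_\infty\le\max\{2\alpha+4,\ \ \alpha+n+1-\nu,\ \ \alpha+6+\nu,\ \ n+1+2\nu,\ \ \min(n+1,8)+4\nu\}.$$

*Proof.* Fix an $n$-simplex $\sigma$ with vertex set $V=\{0,\dots,n\}$, and form the matrix
$$m_{ji}=(-1)^i\,c\bigl(D_j|_{V\setminus\{i\}}\bigr),\qquad i,j\in V.$$
Its entries lie in $[-1,1]$. By the cocycle identity, each row sums to zero. Therefore
$$\delta u(\sigma)=\sum_j\sum_{i\ne j}m_{ji}=-\sum_jm_{jj}.\tag{6}$$

Suppose the views from the vertices of a nonempty set $R$ agree on $V$. Then the corresponding rows are equal. Since this common row sums to zero,
$$\Bigl|\sum_{j\in R}m_{jj}\Bigr|\le|V\setminus R|.\tag{7}$$

Let $I$ be the set of $i\in V$ such that $V\setminus\{i\}$ is flat. Then $|\delta f(\sigma)|\le|I|$.

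Let $Y$ be the graph on $V$ in which $\{i,j\}$ is an edge when $V\setminus\{i,j\}$ is flat. A vertex of $I$ is adjacent to every other vertex. Call $i$ a *leaf* if it has exactly one neighbour, and denote that neighbour by $j(i)$. By the definition of $p$,
$$\delta p(\sigma)=\sum_{i\text{ a leaf}}m_{j(i),\,i}.\tag{8}$$

**Case 1: $|I|\ge3$.** By Lemma 3.1(b), $V$ is flat. So all rows are equal and $Y$ is complete. Hence $\delta u(\sigma)=\delta f(\sigma)=\delta p(\sigma)=0$.

**Case 2: $|I|=2$.** By Lemma 3.1(a), inequality (7) applies to $R=V\setminus I$. With (6), this gives $|\delta u(\sigma)|\le4$. The graph $Y$ has no leaves. Hence $|\delta\beta(\sigma)|\le2\alpha+4$.

If $|I|\le1$ and $\nu=0$, then (6) gives $|\delta\beta(\sigma)|\le\alpha+n+1$. This proves the first assertion.

From now on assume $n\ge6$. By Lemma 3.1(b), applied to $V\setminus\{i\}$ and three singletons, every vertex $i\notin I$ has degree at most two in $Y$.

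**Case 3: $I=\{v\}$, and every edge of $Y$ contains $v$.** The leaves are all the vertices other than $v$, so $\delta p(\sigma)=-m_{vv}$. Thus
$$\delta(u-\nu p)(\sigma)=-\sum_{j\ne v}m_{jj}-(1-\nu)m_{vv},$$
and $|\delta\beta(\sigma)|\le\alpha+n+1-\nu$.

**Case 4: $I=\{v\}$, and some edge $\{a,b\}$ does not contain $v$.** We claim this is the only such edge. A second one meeting $\{a,b\}$ would give $a$ or $b$ degree at least three. A second one $\{a',b'\}$ disjoint from $\{a,b\}$ would make $V$ flat, by Lemma 3.1(b) with the sets $\{v\},\{a,b\},\{a',b'\}$.

So the set of leaves is $R=V\setminus\{v,a,b\}$, and $\delta p(\sigma)=-m_{vv}-m_{va}-m_{vb}$. Therefore
$$\delta(u-\nu p)(\sigma)=-\sum_{j\in R}m_{jj}-m_{aa}-m_{bb}-(1-\nu)m_{vv}+\nu(m_{va}+m_{vb}).$$
Lemma 3.1(a), applied to $V\setminus\{v\}$ and $V\setminus\{a,b\}$, shows that (7) holds for $R$. Hence
$$|\delta\beta(\sigma)|\le\alpha+3+2+(1-\nu)+2\nu=\alpha+6+\nu.$$

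**Case 5: $I=\emptyset$, and $Y$ has no two disjoint edges.** All degrees are at most two, so the edges form a triangle or a path of length at most two. There are at most two leaves. By (6) and (8), $|\delta\beta(\sigma)|\le n+1+2\nu$.

**Case 6: $I=\emptyset$, and $Y$ has disjoint edges $\{a,b\}$ and $\{a',b'\}$.** Put $R=V\setminus\{a,b,a',b'\}$. By Lemma 3.1(a), inequality (7) holds for $R$. So $|\delta u(\sigma)|\le\min(n+1,8)$.

No edge meets $R$. Indeed, an edge inside $R$ would make $V$ flat by Lemma 3.1(b), since $|V|\ge7$. An edge such as $\{a,r\}$ with $r\in R$ would make $V\setminus\{a\}$ flat, by Lemma 3.1(b) with the sets $\{b\},\{r\},\{a',b'\}$. Both conclusions contradict $I=\emptyset$.

So there are at most four leaves, and $|\delta\beta(\sigma)|\le\min(n+1,8)+4\nu$. ∎

### Choice of parameters

Choose $\alpha$ and $\nu$ as follows. In each row, Proposition 3.2 gives $\|\delta\beta\|_\infty\le L$.

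| $n$ | $\alpha$ | $\nu$ | $L$ |
|---|---|---|---|
| $3,4,5$ | $n-3$ | $0$ | $2n-2$ |
| $6$ | $5/2$ | $1/2$ | $9$ |
| $7$ | $10/3$ | $2/3$ | $32/3$ |
| $\ge8$ | $n-4$ | $1$ | $2n-4$ |

For example, when $n\ge8$ the five bounds are $2n-4,\ 2n-4,\ n+3,\ n+3$ and $12$.

In every row $(\alpha+n)/L=\kappa_n$. By (4) and (5), every relative fundamental cycle $z$ satisfies $L\|z\|_1\ge(\alpha+n)\|\partial M\|$. This proves the inequality in Theorem A. Its optimality for $n\ge8$ is proved in §5.1. ∎

## 4. Proof of Theorem B

Let $\Gamma=\pi_1M$ act on the universal cover $\widetilde M$, and call the components of $\partial\widetilde M$ *walls*. Since the action is free, there is an equivariant map of sets $r:\widetilde M\to\partial\widetilde M$ that is the identity on $\partial\widetilde M$.

Given a singular simplex in $M$, lift it and apply $r$ to its vertices. This gives a tuple $(x_i)$ in $\partial\widetilde M$, well defined up to $\Gamma$. For a wall $H$, put $I_H=\{i:x_i\in H\}$. The nonempty sets $I_H$ partition the vertex set. We call them the *blocks* of the simplex.

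Fix a relative fundamental cycle $z=\sum z_\sigma\sigma$. Let $t_s$ be the sum of $|z_\sigma|$ over the simplices whose largest block has size $s$. Then
$$\|z\|_1=t_1+\dots+t_{n+1}.$$

### Step 1: the cochain of Section 3

Let $\beta$ and $L$ be as in the table above. Suppose $\beta(\tau)\ne0$. Then $c(D_j)\ne0$ for some vertex $j$, so $D_j$ is injective, because $c$ is alternating. If an edge from $j$ to $k$ left $\partial M$, we would have $D_j(k)=D_j(j)$. So all edges at $j$ lie in $\partial M$, and $\tau$ has only one block.

Consequently $\delta\beta(\sigma)=0$ if the largest block of $\sigma$ has size less than $n$. If it has size exactly $n$, then at most one facet contributes, and $|\delta\beta(\sigma)|\le\alpha+n$ by (5). So (4) gives
$$L\,t_{n+1}+(\alpha+n)\,t_n\ge(\alpha+n)\|\partial M\|,$$
that is,
$$t_{n+1}+\kappa_nt_n\ge\kappa_n\|\partial M\|.\tag{9}$$

### Step 2: a cochain for each block size

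Each wall is a regular covering of a component $S$ of $\partial M$, with deck group conjugate to $\Gamma_S$. Apply Lemma 2.1 to one wall in each $\Gamma$-orbit and translate. This gives a $\Gamma$-equivariant family of alternating cocycles $c_H:H^n\to[-1,1]$.

Choose maps of sets $\pi_H:\partial\widetilde M\to H$ with
$$\pi_H|_H=\mathrm{id},\qquad\pi_{gH}(gx)=g\,\pi_H(x).$$
This is possible because $\Gamma$ acts freely on the pairs $(H,x)$.

For $1\le s\le n$, define an $(n-1)$-cochain on $M$ by
$$\beta_s(\tau)=\sum_{H:\ |I_H|\ge s}c_H(\pi_Hx_0,\dots,\pi_Hx_{n-1}).$$
On $\partial M$ it restricts to the cocycles of Lemma 2.1, so its value on $[\partial M]$ is $\rho:=\rho(M)$.

For an $n$-simplex $\sigma$, put
$$a_i^H=(-1)^i\,c_H(\pi_Hx_0,\dots,\widehat{\pi_Hx_i},\dots,\pi_Hx_n),$$
so that $\sum_ia_i^H=0$. The wall $H$ contributes to $\delta\beta_s(\sigma)$ the sum of those $a_i^H$ with $|I_H\setminus\{i\}|\ge s$. This sum is empty if $|I_H|<s$. It includes every $i$, and so vanishes, if $|I_H|>s$. If $|I_H|=s$, it equals
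$$\sum_{i\notin I_H}a_i^H=-\sum_{i\in I_H}a_i^H.\tag{10}$$
Thus only blocks of size exactly $s$ contribute, and each contributes at most $\min(s,n+1-s)$ in absolute value.

A block of size $s\ge(n+1)/2$ is a largest block. There is at most one such block if $s>(n+1)/2$, and at most two if $s=(n+1)/2$. Hence (4) gives
$$t_s\ge\frac\rho{n+1-s}\quad\text{for }\frac{n+1}2<s\le n,\qquad\qquad t_{(n+1)/2}\ge\frac\rho{n+1}\quad\text{for odd }n.$$
In particular $t_n\ge\rho$, and the remaining inequalities add up to
$$t_1+\dots+t_{n-1}\ge(h_n-1)\rho.\tag{11}$$
Since $\kappa_n\le1$, combining $t_n\ge\rho$ with (9) gives
$$t_n+t_{n+1}\ge\kappa_n\|\partial M\|+(1-\kappa_n)\rho.\tag{12}$$
Adding (11) and (12) proves the first assertion of Theorem B.

### Step 3: the acylindrical case

Now $\Gamma$ acts freely on ordered pairs of distinct walls. We may therefore choose each $\pi_H$ to be constant on every wall other than $H$.

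Suppose that two vertices outside $I_H$ lie in the same block. They have the same image under $\pi_H$, so alternation gives $a_i^H=0$ for all $i\in I_H$. Then (10) vanishes.

It follows that $\delta\beta_s$ is supported on simplices with block sizes $(s,1,\dots,1)$. For $s\ge2$ one block contributes, and for $s=1$ all $n+1$ blocks may contribute. By (4),
$$t_s\ge\frac\rho{\min(s,n+1-s)}\quad(2\le s\le n),\qquad t_1\ge\frac\rho{n+1}.$$
So (11) improves to
$$t_1+\dots+t_{n-1}\ge\Bigl(2h_n-2+\frac1{n+1}\Bigr)\rho.$$
Adding (12) proves the second assertion.

Finally, let $M$ be compact and hyperbolic with geodesic boundary. Its boundary is $\pi_1$-injective. Two distinct walls have a unique common perpendicular, so a deck transformation preserving both fixes a point and is trivial. Thus $M$ is acylindrical and $\rho(M)=\|\partial M\|$. Since $2h_3-\frac34=\frac74$, inequality (3) follows. ∎

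## 5. Proof of Theorem C and optimality

### 5.1 Amenable fundamental groups

Suppose $\pi_1M$ is amenable. We show that $\|M,\partial M\|\le\|\partial M\|$, in every dimension.

By Hahn–Banach, there is a relative cocycle $\varphi$ with $\|\varphi\|_\infty\le1$ and $\langle\varphi,[M,\partial M]\rangle=\|M,\partial M\|$. By (F2), its lift to $\widetilde M$ has a primitive of norm at most one. Average this primitive over $\pi_1M$ with an invariant mean. The result descends to a cochain $b$ on $M$ with $\delta b=\varphi$ and $\|b\|_\infty\le1$.

Since $\varphi$ vanishes on $\partial M$, the restriction of $b$ to $\partial M$ is a cocycle. Hence
$$\|M,\partial M\|=\langle b|_{\partial M},[\partial M]\rangle\le\|\partial M\|.$$
Together with Section 3, this proves part 1 of Theorem C.

Now let $n\ge4$, and let $N$ be a closed hyperbolic $(n-1)$-manifold. Surgery on finitely many circles in the interior of $N\times[0,1]$ gives a simply connected manifold $M$ with $\|\partial M\|=2\|N\|>0$. So Theorem A fails for every constant greater than $1$. This completes the proof of Theorem A.

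### 5.2 One-handles in dimension three

Extend $\rho$ additively to disconnected manifolds.

**Lemma 5.1.** *If $M$ is obtained from a 3-manifold $M_0$ by attaching one-handles, then $\rho(M)=\rho(M_0)$.*

*Proof.* Collapse each handle to its core arc. This is a homotopy equivalence from $M$ to the union of $M_0$ and the arcs. A component $S$ of $\partial M$ maps onto a connected union of some of the arcs and some components $S_1,\dots,S_l$ of $\partial M_0$. This map is surjective on $\pi_1$ and sends $[S]$ to $\sum_i[S_i]$.

Consider the graph of groups with vertex groups $\Gamma_{S_i}$, with these arcs as edges, and with trivial edge groups. A reduced loop in it remains reduced in the corresponding graph of groups for $M$, because the vertex groups inject and distinct arcs remain distinct. By the normal form theorem,
$$\Gamma_S\cong\Gamma_{S_1}*\dots*\Gamma_{S_l}*(\text{a free group}).$$
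By (F3), $\|S\|_{\Gamma_S}=\sum_i\|S_i\|_{\Gamma_{S_i}}$. Now sum over $S$. ∎

Let $M_0$, $M$ and $k$ be as in part 2 of Theorem C. Every component of $\partial M_0$ is a torus or is $\pi_1$-injective, so $\rho(M)=\|\partial M_0\|$. No boundary component of $M_0$ or $M$ is a sphere, so counting Euler characteristics gives $\|\partial M\|=\|\partial M_0\|+4k$. Thus (2) yields
$$\|M,\partial M\|\ge\tfrac54\|\partial M_0\|+3k.$$

For the upper bound we use three facts about loose triangulations from [BFP1]:

- The number of tetrahedra bounds the simplicial volume from above.
- A one-handle can be attached with three additional tetrahedra (Proposition 2.2).
- Let $Q$ be a Seifert manifold with boundary, or the product of a closed orientable surface of genus at least two with an interval. For every $\varepsilon>0$, some finite cover of $Q$, of degree $d$, has a triangulation with at most $d(\frac54\|\partial Q\|+\varepsilon)$ tetrahedra (Theorem 2 and Corollary 6).

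The last fact also holds for twisted interval bundles, since they are doubly covered by products.

Taking disjoint copies to equalize degrees, we obtain a $d$-sheeted cover of $M_0$ triangulated with at most $d(\frac54\|\partial M_0\|+\varepsilon)$ tetrahedra. It extends to a $d$-sheeted cover of $M$ by attaching $dk$ handles. Since simplicial volume is multiplicative under finite covers,
$$\|M,\partial M\|\le\tfrac54\|\partial M_0\|+\varepsilon+3k.$$
This proves part 2.

By the loop theorem and Lemma 5.1, every 3-manifold has $\rho(M)=4a$ and $\|\partial M\|=4a+4k$ for some integers $a,k\ge0$. Each such pair occurs with equality in (2). If $a>0$, attach $k$ handles to the orientable interval bundle over the nonorientable surface of Euler characteristic $-a$. If $a=0$, attach them to a solid torus.

### 5.3 A hyperbolic 3-manifold times an interval

Let $N=\Lambda\backslash\mathbb H^3$ be closed, and let $M=N\times[0,1]$. Theorem B gives
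$$\|M,\partial M\|\ge h_4\cdot2\|N\|=3\|N\|.$$
For the reverse inequality we apply Thurston's smearing [T], in a discretized form like that of [BP], to a chain made of four simplices.

**A model complex.** Let $G$ be the full isometry group of $\mathbb H^3$, with orientation character $\epsilon$. Let $\mathcal C_*$ be the real chain complex generated by tuples in $\mathbb H^3\times\{0,1\}$, modulo alternation and the relations
$$[g\tau]=\epsilon(g)[\tau]\qquad(g\in G).$$
A tuple whose underlying points in $\mathbb H^3$ are coplanar is fixed by a reflection, and hence is zero in $\mathcal C_*$.

Write $x$ for $(x,0)$ and $x'$ for $(x,1)$. Let $\iota$ be the involution of $\mathcal C_*$ that exchanges the two levels.

**The chain.** Let $T=(x_0,x_1,x_2)$ be an equilateral triangle of side $\ell$. On the perpendicular to its plane through its centre, let $y$ and $w$ be the two points at distance $\ell/2$ from the centre. Put
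$$A=[T,y,y'],\qquad B=[T,y',w'],\qquad W=[x_0,x_1,y',w'].$$

Three faces of $A$ are coplanar, so
$$\partial A=[T,y]-[T,y'].$$
The rotation of order three about the line $yw$ identifies the first three signed faces of $B$ with $W$. Reflection in the plane of $T$ gives $[T,w']=-[T,y']$. So
$$\partial B=3W+2[T,y'].$$

The tetrahedron $(x_0,x_1,y,w)$ is nondegenerate. Its edges $x_0x_1$ and $yw$ both have length $\ell$, and its other four edges have equal lengths. Hence an isometry exchanges $x_0$ with $y$ and $x_1$ with $w$. This permutation is even, so the isometry preserves orientation. It follows that
$$\iota W=[x_0',x_1',y,w]=[y',w',x_0,x_1]=W.$$
Therefore the chain $Z=(1-\iota)(A+\frac12B)$ satisfies
$$\partial Z=[T,y]-\iota[T,y].\tag{13}$$
The absolute values of its four coefficients add up to $3$.

Let $v(\ell)$ be the volume of the tetrahedron $(T,y)$. As $\ell\to\infty$, this tetrahedron converges in the upper half-space model to the ideal tetrahedron with vertices $1,e^{2\pi i/3},e^{4\pi i/3},\infty$. That tetrahedron is regular, so $v(\ell)\to v_3$.

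**Smearing.** Let $\mu$ be the right $G$-invariant probability measure on $\Lambda\backslash G$. Using a relatively compact Borel fundamental domain, choose an equivariant Borel map $q$ from $\mathbb H^3$ onto one $\Lambda$-orbit that moves points a bounded distance. Let $q$ act on both levels.

For a tuple $\tau$, let $\operatorname{str}\tau$ be the projection to $M$ of the alternation of the straight simplex in $\mathbb H^3\times[0,1]$ with vertices $\tau$. Define
$$\operatorname{sm}[\tau]=\int_{\Lambda\backslash G}\epsilon(g)\,\operatorname{str}\bigl(q(g\tau)\bigr)\,d\mu(g).$$
Since $\Lambda\backslash G$ is compact, the integrand takes finitely many values. So $\operatorname{sm}[\tau]$ is a finite singular chain of norm at most one. By invariance of $\mu$, this defines a chain map $\mathcal C_*\to C_*(M)$. It sends tuples in a single level to chains in the corresponding component of $\partial M$.

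The chain $\operatorname{sm}[T,y]$ is a cycle in $N\times\{0\}$, because all triples vanish in $\mathcal C_*$. To find its class, let $\operatorname{Vol}$ be the signed volume cocycle on quadruples in $\mathbb H^3$. The prism formula gives $q^*\operatorname{Vol}-\operatorname{Vol}=\delta b$, where
$$b(p_0,p_1,p_2)=\sum_{i=0}^2(-1)^i\operatorname{Vol}(p_0,\dots,p_i,qp_i,\dots,qp_2).$$
The function $b$ is bounded, Borel and $\Lambda$-invariant. Every triple $\tau$ is fixed by a reflection, so $\int\epsilon(g)\,b(g\tau)\,d\mu(g)=0$. Hence the integral of the volume form over $\operatorname{sm}[T,y]$ is
$$\int\epsilon(g)\operatorname{Vol}\bigl(g(T,y)\bigr)\,d\mu(g)=\pm v(\ell).$$
So $\operatorname{sm}[T,y]$ represents $\pm\frac{v(\ell)}{\operatorname{vol}N}[N]$.

By (13), $\operatorname{sm}Z$ is a relative cycle. Its boundary shows that it represents $\pm\frac{v(\ell)}{\operatorname{vol}N}[M,\partial M]$, and its norm is at most $3$. Thus
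$$\|M,\partial M\|\le\frac{3\operatorname{vol}N}{v(\ell)}.$$
Letting $\ell\to\infty$ and using (F4) proves part 3. ∎
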